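# Schwarz P-hypersurfaces in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choe and Hoppe constructed an analogue of Schwarz's P-surface in $\mathbb R^4$ and conjectured that one exists in $\mathbb R^n$ for $n\ge5$. For every $n\ge3$ we construct an $n$-periodic minimal hypersurface with all the symmetries of the P-surface and with two congruent labyrinths. For odd $n$ it is smooth and embedded. For even $n$ it has only the isolated singularities forced by its symmetry. On tetragonal lattices we construct smooth examples with congruent labyrinths in every dimension, in $\lfloor n/2\rfloor$ isotopy classes. We also construct smooth cubic examples for $n=4,6$, and determine the topology of all the smooth examples.

## 1. Introduction

### Previous results

Choe and Hoppe [CH, Theorem 1.1] constructed a quadruply periodic minimal hypersurface in $\mathbb R^4$ that generalizes Schwarz's P-surface. Their method uses $180^\circ$-rotations about codimension-two planes, and they show that it fails for $n\ge5$. They conjecture [CH, Remark 2] that a P-hypersurface nevertheless exists for $n\ge5$. They expect it to arise from a sweepout between two dual grids of lines.

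Their four-dimensional example is in fact singular at certain vertices of the cube (Remark 5.2). Tkachev [Tk] has recently studied an explicit hypersurface in $\mathbb R^4$ that has these symmetries and has Clifford-cone singularities. The higher-dimensional Scherk and Riemann hypersurfaces [Pa, KP, CH] have fewer than $n$ independent periods. General min-max theory [Pi, SS] gives minimal hypersurfaces in flat tori, but they may be flat, their topology is not controlled, and the theory allows singularities for $n\ge8$. I know of no previous construction of a P-hypersurface for any $n\ge5$.

### Definitions

Let $n\ge3$. We treat two settings together:

* *cubic*: $m=n$ and $a=1$;
* *tetragonal*: $m=n-1$ and $a>0$.

Put $b=(1,\dots,1,a)$ and
$$Q=\prod_i[0,b_i],\qquad T=\mathbb R^n\Big/\prod_i2b_i\mathbb Z,\qquad S_i=\{0<x_i<b_i\},\qquad \iota(x)=b-x.$$
Let $\Gamma$ be the group generated by the reflections in the faces of $Q$ and the permutations of $x'=(x_1,\dots,x_m)$. It contains the period lattice of $T$, and we also regard $\Gamma$-invariant sets as subsets of $T$. The *vertices* are the points $v_I=\sum_{i\in I}b_ie_i$, for $I\subset\{1,\dots,n\}$, and their $\Gamma$-images.

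**Definition.** A *P-hypersurface* is a nonempty closed set $\Sigma\subset\mathbb R^n$ without isolated points, with a splitting $\mathbb R^n\setminus\Sigma=\Omega^-\sqcup\Omega^+$ into $\Gamma$-invariant open sets (the *labyrinths*), such that:

1. away from the vertices, $\Sigma$ is a real-analytic embedded minimal hypersurface with $\Omega^-$ on one side and $\Omega^+$ on the other;
2. the unit normal $\nu$ pointing into $\Omega^+$ satisfies $\nu_i>0$ on $\Sigma\cap S_i$ for $i=1,\dots,n$.

It is *balanced* if $\iota(\Omega^-)=\Omega^+$, and *smooth* if it contains no vertex. By Lemma 5.1, any vertex on $\Sigma$ is a true singularity.

A smooth P-hypersurface is complete, properly embedded and $n$-periodic, and it meets the faces of $Q$ orthogonally. It is not a cylinder over a lower-dimensional example. Indeed, if $\nu\cdot e\equiv0$ for some $e\neq0$, the reflections would give $\nu_i\equiv0$ for some $i$.

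A smooth cubic P-hypersurface has *type $k$* if $v_I\in\Omega^-$ exactly when $|I|\le k$. By Lemma 5.3 the type determines the isotopy class, and $\Omega^-$ is a thickening of the $k$-skeleton of the cubical lattice $2\mathbb Z^n$.

Finally, for $0\le s\le m$ let $p_s$ be the point at arclength $s$ on the edge path
$$0\to e_1\to e_1+e_2\to\dots\to e_1+\dots+e_m.$$

### Results

**Theorem A.** *For every $n\ge3$ there is a balanced cubic P-hypersurface $\Sigma_n\subset\mathbb R^n$.*

* *If $n$ is odd, $\Sigma_n$ is smooth, has type $(n-1)/2$, and is isotopic in $T$ to $\{\sum_i\cos\pi x_i=0\}$. As a subset of $\mathbb R^n$ it is $\frac{n-3}2$-connected.*
* *If $n$ is even, its singular set in $T$ consists exactly of the $\binom n{n/2}$ points $v_I$ with $|I|=n/2$.*

*For every involution $\kappa$ of $\{1,\dots,n\}$, $\Sigma_n$ contains the affine subspace $\{x_i+x_{\kappa(i)}=1\text{ for all }i\}$.*

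The last statement generalizes the three lines of Schwarz's surface and the three planes of [CH, Theorem 1.1(c)].

**Theorem B.** *For every $n\ge3$ and every non-integer $s\in(\frac{n-1}2,n-1)$, there are $a>0$ and a smooth balanced tetragonal P-hypersurface that meets the edge path exactly at $p_s$. It is isotopic in $T$ to*
$$\sum_{i<n}\cos\pi x_i+(2s-n+1)\cos\frac{\pi x_n}a=0.$$
*With the tori identified by rescaling $x_n$, these hypersurfaces represent $\lfloor n/2\rfloor$ distinct isotopy classes.*

**Theorem C.** *For $n=4$ and $n=6$ there is a smooth cubic P-hypersurface of type $n/2-1$. For $n=4$ its quotient in $T$ is diffeomorphic to $\#_4(S^1\times S^2)$.*

Thus the topology stated in [CH, Theorem 1.1(d)] is realized by a smooth hypersurface, although its labyrinths are not congruent.

**Theorem D.** *If a smooth cubic P-hypersurface has type $k$, then $k+1>n/3$ and $n-k>n/3$. Its labyrinths can be congruent only if $n=2k+1$.*

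In particular, the singularities in Theorem A cannot be avoided. Also, the topology expected in [CH], which is type $1$, does not occur in this class for $n\ge6$.

Theorem A is new for $n\ge5$, and Theorem B for $n\ge4$. Theorems A and C give smooth examples on the cubic lattice for all odd $n$ and all $n\le7$. For even $n\ge8$ our smooth examples are tetragonal. I do not know whether a smooth, necessarily unbalanced, cubic example exists in those dimensions.

### Method

The hypersurfaces are limits of solutions of the Allen–Cahn equation, as in [Gu]. Our solutions are monotone in each variable on $Q$, in the spirit of the saddle solutions of [CT]. The maximum principle for rotational derivatives shows that the limit is a graph near every non-vertex point, with a separate argument along the vertical edges in the tetragonal case. This gives regularity in all dimensions. In Theorem B we keep the hypersurface away from the vertices by prescribing $s$ and solving for the period $a$.

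## 2. Monotone solutions

A *solution* means a smooth function $u:\mathbb R^n\to[-1,1]$ with
$$-\varepsilon^2\Delta u=u-u^3,\qquad 0<\varepsilon<1/\pi.$$
Interior estimates give $\varepsilon|\nabla u|\le C(n)$. Write
$$e(u)=\frac\varepsilon2|\nabla u|^2+\frac{(1-u^2)^2}{4\varepsilon},\qquad L_u=-\varepsilon^2\Delta+3u^2-1.$$
The solution is *stable* in an open set $U$ if $\int\phi L_u\phi\ge0$ for all $\phi\in C_c^\infty(U)$. Recall that a Schrödinger operator with a positive supersolution in $U$ is nonnegative on $C_c^\infty(U)$.

A function is *monotone* if it is $\Gamma$-invariant and nondecreasing in each variable on $Q$. It is *odd* if $u\circ\iota=-u$. A monotone solution is *admissible* if it is stable in every $S_i$ and $\partial_1u\not\equiv0$.

Since $L_u\partial_iu=0$, the strong maximum principle gives, for admissible $u$,
$$\partial_iu>0\ \text{ in }S_i\qquad(i\le m).$$
In the cubic case the same argument shows that every nonconstant monotone solution is admissible.

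**Lemma 2.1.** *Let $u$ be admissible and let $i,j\le m$ be distinct. Then*
$$x_j\partial_iu-x_i\partial_ju\ge0\quad\text{where }0\le x_i\le x_j\le1,\tag{2.1}$$
*and $\partial_iu\ge\min(x_i,1-x_i)\,|\partial_ju|$ in $S_i$.*

*Proof.* Work on $S_i$ modulo the periods in the other variables. There $\partial_iu$ is a positive Dirichlet eigenfunction of $L_u$. So the first Dirichlet eigenvalue is $0$, and it is simple.

The function $w=x_j\partial_iu-x_i\partial_ju$ solves $L_uw=0$ on $D=\{0<x_i<x_j<1\}$. By symmetry it vanishes on $\{x_i=0\}$ and on $\{x_i=x_j\}$. On $\{x_j=1\}$ it equals $\partial_iu\ge0$. Hence $\max(-w,0)\mathbf 1_D$ belongs to $H^1_0$, and the quadratic form of $L_u$ vanishes on it. It is therefore a multiple of $\partial_iu$. Since it vanishes outside $D$, it is zero. This proves (2.1).

For the second claim we may reflect so that $x_j\in[0,1]$. If $x_i\le x_j$, then (2.1) gives $\partial_iu\ge x_i\partial_ju$. If $x_j\le x_i$, apply (2.1) to the admissible solution $-u\circ\iota$. This gives $(1-x_j)\partial_iu\ge(1-x_i)\partial_ju$. ∎

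Call a vector *horizontal* if it lies in the span of $e_1,\dots,e_m$. Suppose that $i\le m$, that $0<\delta\le x_i<x_i+t\le1-\delta$, and that $\eta$ is horizontal with $\sum|\eta_j|\le\delta t/4$. Then
$$u(x+te_i+\eta)>u(x),\qquad u(x+te_i)>u(x+\eta).\tag{2.2}$$
Indeed, both segments lie in $\{\delta/2\le x_i\le1-\delta/2\}$, so the derivative of $u$ along them is at least $t\,\partial_iu/4$. The allowed size of $\eta$ is independent of $\varepsilon$ and $a$.

**Lemma 2.2.** *If a solution has no zero in $B_r(x)$, then $e(u)\le C(n,r)\,\varepsilon$ on $B_{r/2}(x)$.*

*Proof.* Say $u>0$. For $y\in B_{3r/4}(x)$ let $\psi$ be the first Dirichlet eigenfunction of $B_{r/4}(y)$, with eigenvalue $\mu$ and $\psi(y)=\max\psi=1$. The quotient $u/\psi$ has an interior minimum at some point $z$. There $-\Delta u\le\mu u$, so $u(z)^2\ge1-\mu\varepsilon^2$. Moreover $u(y)\ge u(z)/\psi(z)\ge u(z)$.

Thus $1-u^2\le\mu\varepsilon^2$ and $|\Delta u|\le\mu$ on $B_{3r/4}(x)$. It follows that $|\nabla u|\le C$ on $B_{r/2}(x)$. ∎

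**Lemma 2.3.** *If a monotone solution has no zero in some set $\{|x'-z'|<\tau\}$, then $\int_Be(u)\le C(n,\tau)$ for every unit ball $B$. The constant is independent of $a$ and $\varepsilon$.*

*Proof.* Choose a smooth $\beta\ge0$ on $\mathbb R^m/2\mathbb Z^m$ with mean one and support in $\{|x'-z'|<\tau/2\}$. Choose a periodic horizontal field $X(x')$ with $\operatorname{div}X=1-\beta$. In the cubic case let $\zeta=1$. In the tetragonal case let $\zeta(x_n)\ge0$ be a translate of a fixed cutoff function, equal to $1$ on $B$.

The equation says that $e(u)\,\mathrm{Id}-\varepsilon\nabla u\otimes\nabla u$ is divergence free. Test it with $\zeta X$ and integrate over one horizontal period:
$$\int\zeta(1-\beta)e(u)=\varepsilon\int\sum_{i\le n,\ j\le m}\partial_iu\,\partial_ju\,\partial_i(\zeta X_j)\le C\sum_{j\le m}\int_{\operatorname{spt}\zeta}|\partial_ju|\le C.$$
The last step holds because $u$ has total variation at most $4$ over a period in $x_j$. Finally, $\int\zeta\beta\,e(u)\le C$ by Lemma 2.2. ∎

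In the cubic case Lemma 2.3 applies to every admissible solution, with $\tau=1/2$. If $u\ge0$ at the centre of $Q$, then $u>0$ on $(\frac12,\frac32)^n$. Otherwise $u<0$ on $(-\frac12,\frac12)^n$.

## 3. The limit $\varepsilon\to0$

We use the following published results. Let $u_\ell$ be solutions with $\varepsilon_\ell\to0$ and locally uniformly bounded energy.

**(F1)** [HT, Theorem 1]. Along a subsequence, $e(u_\ell)\,dx$ converges to a fixed multiple of the weight $\|V\|$ of a stationary integral $(n-1)$-varifold. Moreover $|u_\ell|\to1$ locally uniformly off $\Sigma=\operatorname{spt}\|V\|$. In particular, $\Sigma$ has locally finite $\mathcal H^{n-1}$-measure.

**(F2)** [To, Theorem 3], [TW, Theorem 2.1]. If the $u_\ell$ are stable in $U$, then $\Sigma\cap U$ is a smooth embedded stable minimal hypersurface off a relatively closed set of dimension at most $n-8$. Its second fundamental form satisfies
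$$\int|A|^2\phi^2\,d\|V\|\le\int|\nabla\phi|^2\,d\|V\|\qquad(\phi\in C^1_c(U)).$$

**(F3)** [Si]; see also [Mi]. Let $K$ be relatively closed in an open set $U\subset\mathbb R^d$, with $\mathcal H^{d-1}(K)=0$. Every $C^2$ solution of the minimal surface equation on $U\setminus K$ extends to a real-analytic solution on $U$.

**(F4)** [SS], [Wi]. If $4\le n\le7$, a stationary integral $(n-1)$-varifold in a ball of $\mathbb R^n$ whose regular part is stable has no isolated singular point.

By Lemma 2.2 and (F1), $\Sigma$ is exactly the set of limits of sequences $x^\ell$ with $u_\ell(x^\ell)=0$. After passing to a further subsequence, $\mathbb R^n\setminus\Sigma=\Omega^-\sqcup\Omega^+$, where $u_\ell\to\pm1$ locally uniformly on the open sets $\Omega^\pm$.

We will also use the following unique continuation statement.

**(UC)** If $\mathcal H^{n-2}(\operatorname{sing}\Sigma)=0$ and $\Sigma$ contains an open piece of a hyperplane $\Pi$, then $\Pi\subset\Sigma$.

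This holds because $\Pi\setminus\operatorname{sing}\Sigma$ is connected and dense in $\Pi$, and the regular part of $\Sigma$ is analytic.

**Proposition 3.1.** *Suppose in addition that the $u_\ell$ are admissible and that $a_\ell\to a\in(0,\infty)$. In the tetragonal case, suppose that $\Sigma$ misses the $x_n$-axis. Then $\Omega^\pm$ are $\Gamma$-invariant, and the following hold.*

1. *Let $x\le y$ coordinatewise in $Q$. If $x\in\Omega^+$ then $y\in\Omega^+$. If $y\in\Omega^-$ then $x\in\Omega^-$.*
2. *For $i\le m$, each line parallel to $e_i$ meets $\Sigma\cap S_i$ at most once.*
3. *For $i\le m$, $\Sigma\cap S_i$ is an analytic minimal hypersurface separating $\Omega^-$ from $\Omega^+$, with $\nu_i>0$.*
4. *If $p_s\in\Sigma$, then $p_\sigma\in\Omega^-$ for $\sigma<s$ and $p_\sigma\in\Omega^+$ for $\sigma>s$.*

*In particular, in the cubic case a nonempty $\Sigma$ is a P-hypersurface.*

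*Proof.* Invariance passes to the limit. The $\Gamma$-images of $S_1,\dots,S_n$ cover all points except the vertices. So $\mathcal H^{n-2}(\operatorname{sing}\Sigma)=0$ by (F2).

(1) Let $x\in\Omega^+$ and let $y^\ell\to y$ be any sequence. By reflection we may take $y^\ell$ in the box $Q_\ell$ of $u_\ell$. Choose $x^\ell\in Q_\ell$ with $x^\ell\to x$. The coordinatewise minimum of $x^\ell$ and $y^\ell$ tends to $x$, so monotonicity gives $u_\ell(y^\ell)\to1$. Hence $y\in\Omega^+$. The other statement is symmetric.

(2) Suppose that $z-te_i$ and $z+te_i$ both lie in $\Sigma\cap S_i$, with $t>0$. Approximate them by zeros $x^\ell$ and $y^\ell$ of $u_\ell$. By (2.2),
$$u_\ell(x^\ell+te_i+\eta)>0>u_\ell(y^\ell-te_i+\eta)$$
for all horizontal $\eta$ in a ball independent of $\ell$. Both base points tend to $z$. In the cubic case this is already a contradiction.

In the tetragonal case, every vertical line near $z$ contains a zero of $u_\ell$ at a height between $x_n^\ell$ and $y_n^\ell$. So $\Sigma$ contains an open piece of $\{x_n=z_n\}$. By (UC) it contains this whole hyperplane and meets the $x_n$-axis, contrary to assumption.

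(3) Let $z\in\Sigma\cap S_i$. By (1) and (2), $z\pm te_i\in\Omega^\pm$ for small $t>0$. So all nearby parallel segments meet $\Sigma$ exactly once. Since $\Sigma$ is closed, near $z$ it is the graph of a continuous function $h$ in the direction $e_i$, with $\Omega^+$ above and $\Omega^-$ below.

On the regular part, $\nu_i\ge0$ solves the Jacobi equation. By (2) it cannot vanish on an open set, so it is positive by the strong maximum principle. Thus $h$ is a smooth solution of the minimal surface equation off a closed $\mathcal H^{n-2}$-null set. By (F3), $h$ is analytic everywhere.

(4) By (1), the set $\{\sigma:p_\sigma\in\Sigma\}$ is an interval, preceded by points of $\Omega^-$ and followed by points of $\Omega^+$. By (2) it is a single point. ∎

## 4. Odd solutions

In the tetragonal case fix $s\in(m/2,m)$. The point $\iota(p_s)$ is a permutation of $p_{m-s}+ae_n$. Hence odd monotone functions satisfy
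$$u(p_{m-s}+ae_n)=-u(p_s).\tag{4.1}$$

**Lemma 4.1** (bounds on the period). *There are positive constants $\tau,\varepsilon_0,a_-,a_+$, depending only on $n$ and $s$, with the following property. Let $u$ be an odd admissible tetragonal solution with $u(p_s)\ge0$. Then:*

1. *$u<0$ on $\{|x'|<\tau\}$;*
2. *if $\varepsilon<\varepsilon_0$, then $a<a_+$;*
3. *if $\varepsilon<\varepsilon_0$ and $u(p_s)=0$, then $a>a_-$.*

*Proof.* (1) Fix $\max(s,m-1)<\sigma<\sigma'<m$. Since $u(p_\sigma)\ge0$, (2.2) shows that $u>0$ on a fixed horizontal neighbourhood of $p_{\sigma'}$. By monotonicity, $u>0$ on $[1-\tau,1]^m\times[0,a]$ for some fixed $\tau$. Oddness and reflection give (1).

By (1) and Lemma 2.3, the energies on unit balls are uniformly bounded, whatever the value of $a$.

(2) Suppose there is a sequence with $\varepsilon_\ell\to0$ and $a_\ell\to\infty$. Translate $u_\ell$ downwards by $a_\ell/2$ and pass to a limit $V$ with support $\Sigma$. By oddness, $\Sigma$ contains $(\frac12,\dots,\frac12,0)$. By (1), it misses the $x_n$-axis.

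The translated solutions are stable in $\{|x_n|<a_\ell/2\}$. So (F2) holds on all of $\mathbb R^n$ and gives
$$\int_{B_R}|A|^2\,d\|V\|\le CR^{-2}\|V\|(B_{2R})\le CR^{n-2}\qquad(R\ge1).$$
Since $V$ is periodic in $n-1$ directions, the left side grows at least like $R^{n-1}$ unless $A\equiv0$. Hence $A\equiv0$, and by (UC) $\Sigma$ contains a hyperplane $\Pi$.

This hyperplane misses the $x_n$-axis, so its normal is horizontal. The signed permutations of $x_1,\dots,x_m$ preserve $\Sigma$, and they have no common invariant line in $\mathbb R^m$ because $m\ge2$. So $\Sigma$ contains two nonparallel hyperplanes. Their intersection is an $(n-2)$-plane of singular points, contradicting (F2).

(3) Suppose that $\varepsilon_\ell\to0$, $a_\ell\to0$ and $u_\ell(p_s)=0$. Fix $\sigma_1<\sigma<\sigma_2$ in one component of $(m-s,s)\setminus\mathbb Z$. By monotonicity and (4.1),
$$u_\ell(p_{\sigma_2})\le0\le u_\ell(p_{\sigma_1}+a_\ell e_n).$$
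By (2.2),
$$u_\ell(p_\sigma+\eta)<0<u_\ell(p_\sigma+\eta+a_\ell e_n)$$
for all horizontal $\eta$ in a fixed ball. Thus every vertical segment of length $2a_\ell$ over a fixed neighbourhood of $p_\sigma$ contains a zero of $u_\ell$. The limit $\Sigma$ then has interior points, contradicting (F1). ∎

**Proposition 4.2.** *For all small $\varepsilon$ there exist:*

1. *an odd admissible cubic solution;*
2. *a number $a\in(a_-,a_+)$ and an odd admissible tetragonal solution with $u(p_s)=0$.*

*Proof.* Rescale $x_n$ so that $Q=[0,1]^n$. The Laplacian becomes $\Delta_a=\sum_{i<n}\partial_i^2+a^{-2}\partial_n^2$. Let $\mathcal K\subset C^1(\mathbb R^n/2\mathbb Z^n)$ be the closed convex set of odd monotone functions with $|u|\le1$. It contains $G=-\frac1n\sum_i\cos\pi x_i$. For $0<\delta<1$ define
$$\Phi(u,a)=(2-\varepsilon^2\Delta_a)^{-1}\big[(1-\delta)(3u-u^3)+2\delta G\big].$$
The bracket is odd, monotone and bounded in absolute value by $2$. The resolvent commutes with the symmetries. The maximum principle, applied on the torus to $\Phi$ and on $S_i$ to $\partial_i\Phi$, shows that $\Phi(u,a)\in\mathcal K$. For $a$ in a compact subinterval of $(0,\infty)$, $W^{2,p}$ estimates show that $\Phi$ is continuous with precompact image.

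In the cubic case, apply Schauder's fixed point theorem to $\Phi(\cdot,1)$. In the tetragonal case, apply it on $\mathcal K\times[\varepsilon,a_+]$ to
$$(u,a)\mapsto\big(\Phi(u,a),\ \operatorname{pr}(a+u(p_s))\big),$$
where $\operatorname{pr}$ is the nearest-point projection onto $[\varepsilon,a_+]$. At a fixed point of this map,
$$u(p_s)>0\Rightarrow a=a_+,\qquad u(p_s)<0\Rightarrow a=\varepsilon.\tag{4.2}$$

In either case the fixed point $u_\delta$ is smooth, and $\partial_iu_\delta\ge0$ satisfies
$$\big(-\varepsilon^2\Delta_a+2-3(1-\delta)(1-u_\delta^2)\big)\partial_iu_\delta=2\delta\,\partial_iG>0\quad\text{in }S_i.$$
So $\partial_iu_\delta>0$ there, and this operator is nonnegative on $C_c^\infty(S_i)$ for every $i\le n$.

Let $\delta\to0$ along a subsequence, and undo the rescaling. By elliptic estimates we obtain an odd monotone solution $u$ that is stable in every $S_i$. In the tetragonal case it still satisfies (4.2). The zero solution is unstable in $S_1$ because $\varepsilon<1/\pi$. So $u\not\equiv0$, and being odd, $u$ is nonconstant. This proves (1).

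For (2), suppose first that $u(p_s)<0$, so that $a=\varepsilon$. The function $\psi=\partial_nu$ vanishes on $\partial S_n$. Integrating over one horizontal period of $S_n$, Poincaré's inequality gives
$$\pi^2\int\psi^2\le\varepsilon^2\int|\nabla\psi|^2=\int(1-3u^2)\psi^2\le\int\psi^2.$$
So $u$ is independent of $x_n$. It is then admissible, hence strictly increasing along the edge path. By (4.1), $u(p_s)>u(p_{m-s})=-u(p_s)$, a contradiction.

Thus $u(p_s)\ge0$. If $u$ depended only on $x_n$, we would have $u(p_s)=\min u<0$. So $u$ is admissible. Lemma 4.1(2) gives $a<a_+$. Then (4.2) gives $u(p_s)=0$, and Lemma 4.1(3) gives $a>a_-$. ∎

## 5. Vertices and topology

**Lemma 5.1.** *A P-hypersurface is not a $C^1$ hypersurface near any vertex that it contains.*

*Proof.* Suppose it is, at a vertex $v$ of $Q$. The tangent plane is invariant under the $n$ coordinate reflections at $v$, so it is $\{x_i=v_i\}$ for some $i$. Reflection in this plane preserves $\Sigma$, so the local graph function equals its own negative. Hence $\Sigma$ agrees with the plane near $v$. This contradicts $\nu_j>0$ on $\Sigma\cap S_j$ for $j\ne i$. ∎

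**Remark 5.2.** The hypersurface of [CH, Theorem 1.1] is invariant under coordinate permutations and under reflections in the faces of $[-1,1]^4$. Its spine contains the vertex $(1,1,-1,-1)$. The stabilizer of this point leaves no hyperplane through it invariant. So the hypersurface is singular there, although it is described in [CH] as analytic. We use no result of [CH].

Let $Z=\sum_i\sin(\pi x_i/b_i)\,e_i$, and let $T^I=\{x\in T:x_i=0\text{ for }i\notin I\}$. Every smooth P-hypersurface satisfies $Z\cdot\nu>0$.

**Lemma 5.3.** *Let $\Sigma\subset T$ be a smooth closed hypersurface separating $\Omega^-$ from $\Omega^+$, with $Z\cdot\nu>0$. Let*
$$F=c-\sum_i\lambda_i\cos(\pi x_i/b_i),\qquad\lambda_i>0,$$
*and suppose that $\pm F>0$ at the vertices in $\Omega^\pm$. Then an ambient isotopy takes $\Sigma$ to $\{F=0\}$ and $\Omega^\pm$ to $\{\pm F>0\}$. Consequently:*

1. *the inclusion $\bigcup_{v_I\in\Omega^-}T^I\subset\Omega^-$ is a homotopy equivalence;*
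2. *$T$ is obtained from $\Sigma\times[-1,1]$ by attaching a handle of index $|I|$ for each $v_I\in\Omega^+$, and a handle of index $n-|I|$ for each $v_I\in\Omega^-$.*

*Proof.* The zeros of $Z$ are the vertices. Every other orbit of its flow $\varphi_t$ runs from one vertex to another, and can cross $\Sigma$ only from $\Omega^-$ to $\Omega^+$. So an orbit meets $\Sigma$ exactly once if it starts in $\Omega^-$ and ends in $\Omega^+$, and otherwise misses $\Sigma$. Since $Z\cdot\nabla F>0$ off the vertices, exactly the same orbits meet $\{F=0\}$, again once and transversally.

Hence there is a smooth function $t$ on $\Sigma$ such that $x\mapsto\varphi_{t(x)}(x)$ is a diffeomorphism onto $\{F=0\}$. The maps $x\mapsto\varphi_{\theta t(x)}(x)$, $0\le\theta\le1$, are embeddings transverse to $Z$. The isotopy extension theorem gives the ambient isotopy.

Statements (1) and (2) follow from Morse theory for $F$. Its critical points are the $v_I$, the index of $v_I$ is $|I|$, and the descending cell of $v_I$ has closure $T^I$. ∎

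The same orbit argument, with permutation symmetry, shows that every smooth cubic P-hypersurface has a type $k\in\{0,\dots,n-1\}$. Lemma 5.3 applies to it with $F=n-2k-1-\sum_i\cos\pi x_i$. Applying $\iota$ and exchanging the sides changes the type to $n-1-k$.

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** Take the solutions of Proposition 4.2(1) with $\varepsilon_\ell\to0$. Their energies are bounded by Lemma 2.3, and they vanish at the centre of $Q$. By Proposition 3.1 the limit $\Sigma_n$ is a P-hypersurface. It is balanced because the solutions are odd.

If $\iota(x)$ is a permutation of $x$, then $x$ can lie in neither labyrinth. This gives the affine subspaces, and shows that $p_{n/2}\in\Sigma_n$. By Proposition 3.1(4), $v_I$ lies in $\Omega^-$, $\Sigma_n$ or $\Omega^+$ according as $|I|$ is less than, equal to or greater than $n/2$.

For even $n$, Lemma 5.1 finishes the proof. For $n=2k+1$, the hypersurface is smooth of type $k$, and Lemma 5.3 gives the isotopy. All the handles in Lemma 5.3(2) have index at least $k+1$. So the pair $(\mathbb R^n,\Sigma_n)$ is $k$-connected, and $\Sigma_n$ is $(k-1)$-connected. ∎

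**Proof of Theorem B.** Take the solutions of Proposition 4.2(2) with $\varepsilon_\ell\to0$ and $a_\ell\to a\in[a_-,a_+]$. By Lemmas 4.1(1) and 2.3, Proposition 3.1 applies. The limit satisfies $p_s\in\Sigma$ and $\iota(\Omega^-)=\Omega^+$.

Since $s\notin\mathbb Z$, Proposition 3.1(4) shows that $\Sigma$ contains no vertex of the bottom face of $Q$. Applying $\iota$, it contains no vertex at all.

*Regularity along the vertical edges.* Proposition 3.1(3) covers all points with $x'\notin\mathbb Z^m$. Consider an edge $\{v'\}\times[0,a]$ with $v'\in\{0,1\}^m$. If its endpoints lie in the same labyrinth, it misses $\Sigma$ by Proposition 3.1(1). Otherwise there is a small ball $U\subset\mathbb R^m$ about $v'$ with
$$U\times\{0\}\subset\Omega^-,\qquad U\times\{a\}\subset\Omega^+.$$

For $x'\in U\setminus\{v'\}$, the segment $\{x'\}\times[0,a]$ meets $\Sigma$ in a compact subinterval of $(0,a)$. Since $\Sigma$ is analytic near this interval, the interval is a point. So over $U\setminus\{v'\}$ the set $\Sigma\cap S_n$ is the graph of a continuous function $h$. As in Proposition 3.1(3), $\nu_n>0$ there, and $h$ solves the minimal surface equation.

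By (F3), $h$ extends analytically to $U$. The measure $\|V\|$ gives no mass to a line, so its support in $U\times(0,a)$ is exactly the extended graph. Thus $\Sigma$ is analytic everywhere, and $\nu_n>0$ where it meets the vertical edges of $Q$.

*Topology.* Proposition 3.1(1) gives $\nu_n\ge0$ on $\Sigma\cap S_n$. Together with the strict inequalities already proved, this gives $Z\cdot\nu>0$. Put
$$F=-\sum_{i<n}\cos\pi x_i-(2s-m)\cos(\pi x_n/a).$$
For integers $j$ we have $F(p_j)=2(j-s)$, and $F$ is odd. So Lemma 5.3 applies and gives the isotopy. Since $0<2s-m<m$, we have $F(v_I)<0$ whenever $|I|\le1$. Hence all the handles have index at least $2$, and $\Sigma$ is connected.

*Strict monotonicity in $x_n$.* Suppose $\nu_n$ vanishes somewhere in $\Sigma\cap S_n$. By the strong maximum principle, analyticity and connectedness, it vanishes identically. Then $p_s+ae_n\in\Sigma$, and so $p_{m-s}\in\Sigma$ by symmetry. This contradicts Proposition 3.1(4). Hence $\Sigma$ is a smooth balanced P-hypersurface.

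*Isotopy classes.* The two labyrinths have the same image in $H_*(T)$, because $\iota$ acts by a sign in each degree. By Lemma 5.3(1) this image is spanned by the classes $[T^I]$ with $v_I\in\Omega^-$. It therefore determines $\lfloor s\rfloor$, which takes $\lfloor n/2\rfloor$ values. ∎

## 7. Proof of Theorem D

Let $\Sigma$ be a smooth cubic P-hypersurface of type $k$.

*Step 1: $x_j\nu_i-x_i\nu_j\ge0$ on $\Sigma\cap\{0\le x_i\le x_j\le1\}$.*

Repeat the proof of (2.1) for the Jacobi operator on $\Sigma\cap S_i$, modulo the other periods, with $\nu_i$ in place of $\partial_iu$. It shows that the negative part of $x_j\nu_i-x_i\nu_j$ on $D$, extended by zero, is a multiple of $\nu_i$ on each component.

If one of these multiples were nonzero, that component would lie in $D$. On it, $x_j$ would be a single-valued harmonic function with zero Neumann data, hence constant. This contradicts $\nu_i>0$.

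*Step 2: $|x|^2<k+1$ on $\Sigma\cap Q$.*

Let $x\in\overline{\Omega^-}\cap Q$ have two coordinates with $0<x_i\le x_j<1$. For $\delta>0$, follow the field $W=x_ie_j-(x_j+\delta)e_i$ from $x$ until $x_i=0$ or $x_j=1$. By Step 1, $W\cdot\nu<0$ wherever the path meets $\Sigma$ before that time. So the path stays in $\overline{\Omega^-}$.

Letting $\delta\to0$ gives a point of $\overline{\Omega^-}\cap Q$ with the same norm as $x$ and with fewer coordinates in $(0,1)$. Repeating this, we reach a permutation of some $p_\sigma$. The edge path lies in $\Omega^+$ from $p_{k+1}$ onwards. Hence $|x|^2=|p_\sigma|^2\le\sigma<k+1$.

*Step 3: first variation.*

Suppose that $k+1\le n/3$. Define a vector field by
$$X_i=x_i\Big(\frac12-x_i^2+\frac{3|x|^2}{2n}\Big).$$
A direct computation gives
$$\operatorname{div}_\Sigma X=\frac{n-1}2\Big(1-\frac{3|x|^2}n\Big)+3\Big(\sum_ix_i^2\nu_i^2-\frac{(x\cdot\nu)^2}n\Big).$$
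This is positive on $\Sigma\cap Q$, by Step 2 and the Cauchy–Schwarz inequality. But $\Sigma$ is minimal and meets the faces of $Q$ orthogonally, so
$$\int_{\Sigma\cap Q}\operatorname{div}_\Sigma X=\sum_i\int_{\Sigma\cap Q\cap\{x_i=1\}}\Big(\frac{3|x|^2}{2n}-\frac12\Big)\le0.$$
This contradiction proves $k+1>n/3$. Applying $\iota$ gives $n-k>n/3$.

In particular $1\le k\le n-2$. By Lemma 5.3(1), the labyrinths in $\mathbb R^n$ are homotopy equivalent to the $k$-skeleton and the $(n-1-k)$-skeleton of a cubical tiling. Their reduced homology is nonzero exactly in degrees $k$ and $n-1-k$, respectively. So congruence forces $n=2k+1$. ∎

## 8. Proof of Theorem C

We work in the cubic case with $n\in\{4,6\}$. Write $E(u)=\int_Te(u)$.

*Step 1: a least-energy solution.*

Fix a small $\varepsilon$. Nonconstant monotone solutions exist by Proposition 4.2. Each of them changes sign, since $\int_Tu(1-u^2)=0$. Multiplying the equation by $u$ gives
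$$E(u)=\frac1{4\varepsilon}\int_T(1-u^4)<E(0).$$
An energy-minimizing sequence of such solutions subconverges smoothly. Its limit $u$ has a zero and has energy less than $E(0)$, so it is nonconstant. Thus $u$ has least energy among nonconstant monotone solutions.

*Step 2: $L_u$ has at most one negative eigenvalue on $\Gamma$-invariant functions.*

Suppose it has two, with orthonormal eigenfunctions $\phi_1>0$ and $\phi_2$. We have $|u|<1$, and Hopf's lemma gives $\partial_iu\ge c\sin\pi x_i$ on $S_i$ with $c>0$. By symmetry, $|\partial_i\phi_1|+|\partial_i\phi_2|\le C\sin\pi x_i$ there. So for small $\rho>0$ all the functions
$$u_\theta=u+\rho(\phi_1\cos\theta+\phi_2\sin\theta),\qquad\theta\in[0,\pi],$$
are monotone, take values in $(-1,1)$, and satisfy $E(u_\theta)<E(u)$.

Run the flow $\partial_tw=\varepsilon^2\Delta w+w-w^3$ from $u_\theta$. By the maximum principle it preserves monotonicity and the bound $|w|\le1$. It decreases $E$, and it subconverges smoothly to a solution. By the choice of $u$, that solution is $1$ or $-1$.

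Consider the set of $\theta$ for which $w$ eventually becomes everywhere positive, and the set for which it eventually becomes everywhere negative. These sets are open and disjoint, and they cover $[0,\pi]$. For $\theta=0$ we have $w\ge u$ for all time, so $0$ lies in the first set. For $\theta=\pi$ we have $w\le u$ for all time, so $\pi$ lies in the second. This contradicts the connectedness of $[0,\pi]$.

*Step 3: the limit avoids the vertices.*

Take these solutions $u_\ell$ with $\varepsilon_\ell\to0$. By Lemma 2.3 and Proposition 3.1, they yield a cubic P-hypersurface $\Sigma$. Suppose it contains a vertex $v$.

We use the standard annulus argument (cf. [Pi, Gu]). We claim there is $r>0$ such that, for every $\rho\in(0,r)$, infinitely many $u_\ell$ are stable in $B_r(v)\setminus\overline{B_\rho(v)}$. Otherwise there are two disjoint concentric annuli in $B_{1/2}(v)$ in both of which $u_\ell$ is unstable for all large $\ell$. The first Dirichlet eigenfunctions of these annuli are invariant under the stabilizer of $v$. Their $\Gamma$-invariant extensions have disjoint supports, and the quadratic form is negative on each. This contradicts Step 2.

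By the claim and (F2), $\Sigma$ is stable in $B_r(v)\setminus\{v\}$. By (F4), $v$ is a regular point, contradicting Lemma 5.1. Hence $\Sigma$ is smooth.

*Step 4: the type.*

Theorem D gives $k\in\{1,2\}$ for $n=4$ and $k\in\{2,3\}$ for $n=6$. After applying $\iota$ if necessary, $k=n/2-1$. For $n=4$, Lemma 5.3 shows that $\overline{\Omega^-}\subset T$ is an orientable manifold made of a ball and four $1$-handles. Its boundary is $\#_4(S^1\times S^2)$. ∎
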